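\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ir}{\mathrm{i}}
\renewcommand{\Im}{\mathrm{Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Periodic three-term recursions, angular variation and Nikishin systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recursion $xQ_n=Q_{n+1}+a_{n-p}Q_{n-p}$ with positive periodic
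coefficients. Delvaux and L\'opez proved that, under an ordering condition on
the $a_n$, its $p$ orthogonality measures form a Nikishin system on star-like
sets. We give a short, self-contained proof of their theorem.

The Nikishin hierarchy is read off from the dominant invariant subspaces of a
monodromy matrix of size $p+1$. The signs of the measures come from the triangle
inequality for angles: a step of the recursion cannot increase the angle through
which the entries of a vector turn. No interlacing theorems or asymptotic
formulas for determinants are needed.\smallskip

\textbf{Keywords:} Multiple orthogonal polynomial, Nikishin system, monodromy
matrix, variation diminishing property, compound matrix.\smallskip

\textbf{MSC 2020:} Primary 42C05; Secondary 15B48, 30E20.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Fix an integer $p\geq1$ and a bounded sequence $(a_n)_{n\geq0}$ of positive
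numbers. Starting from $Q_0=1$ and $Q_{-1}=\cdots=Q_{-p}=0$, the recursion
\begin{equation}\label{rec}
xQ_n(x)=Q_{n+1}(x)+a_{n-p}Q_{n-p}(x),\qquad n\geq0,
\end{equation}
produces the polynomials $Q_n(x)=\det(x-H_n)$. Here $H_n$ is the leading
$n\times n$ section of the matrix $H=(H_{i,j})_{i,j\geq0}$ whose only nonzero
entries are $H_{j,j+1}=1$ and $H_{j+p,j}=a_j$. We write
$[i:j]=\{i,\ldots,j\}$ and $\R_+=[0,\infty)$, and we introduce the stars
\[
S_k=\{x\in\C\mid(-1)^kx^{p+1}\in\R_+\}.
\]
They depend only on the parity of $k$, and $S_k\cap S_{k+1}=\{0\}$.

Aptekarev, Kalyagin and Van Iseghem \cite{AKVI} showed that the $Q_n$ are
multiple orthogonal with respect to $p$ \emph{orthogonality measures} on $S_0$.
These have the form $\ud\nu_l(t)=t^{1-l}\ud\tilde\nu_l(t^{p+1})$, with
$\tilde\nu_l$ compactly supported in $\R_+$, and they are determined by
\begin{equation}\label{nu}
\int\frac{\ud\nu_l(t)}{x-t}=\lim_{n\to\infty}\frac{Q_{n,l}(x)}{Q_n(x)},
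\qquad l\in[1:p],\quad |x|\text{ large},
\end{equation}
where $Q_{n,l}$ is the characteristic polynomial of $(H_{i,j})_{i,j=l}^{n-1}$.
(In \cite[Lemma~8.1]{DL} the limit is taken along a subsequence. For large
$|x|$ the full limit exists; see Lemma~\ref{lem:zero}.)

Aptekarev, Kalyagin and Saff \cite{AKS} found a formal Nikishin structure in
these measures when $\sum|a_n-a|<\infty$ for some $a>0$. Delvaux and L\'opez
\cite[Th.~2.10]{DL} obtained a true Nikishin system, with measures of constant
sign at every level, for periodic coefficients. Their theorem is the subject of
this paper. Other recursions with constant or periodic coefficients are treated
in \cite{BGL,DLL}. The converse problem, in which the Nikishin system is given,
is studied in \cite{LL,LM}. Castillo and Yakubovich \cite{CY} recently gave
elementary proofs of ratio and zero asymptotics for the $Q_n$. For the Nikishin
property we know of no proof other than the original one.

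From now on we make the assumptions of \cite[Th.~2.10]{DL}: $a_{n+r}=a_n$ for
all $n$, the period $r$ is a multiple of $p$, and
\begin{equation}\label{order}
\alpha_0>\alpha_1>\cdots>\alpha_{p-1},\qquad\text{where }
\alpha_j=\prod_{n=0}^{r/p-1}a_{pn+j}.
\end{equation}
The \emph{symbol} of $H$ is the $r\times r$ matrix
\[
F(z,x)=Z^{-1}+Z^p\diag(a_0,\ldots,a_{r-1})-xI_r,\qquad
Z=\begin{pmatrix}0&z\\ I_{r-1}&0\end{pmatrix}.
\]
Since $Z$ is diagonally similar to $z^{1/r}$ times a permutation matrix, the
extreme terms of $\det F(z,x)$ in $z$ are $\pm z^{-1}$ and
$\pm a_0\cdots a_{r-1}z^p$. Hence $\det F(z,x)=0$ has $p+1$ roots, which we
label so that $0<|z_0(x)|\leq\cdots\leq|z_p(x)|$. The Nikishin system will live
on the closed sets
\begin{equation}\label{Gamma}
\Gamma_k=\{x\in\C\mid|z_k(x)|=|z_{k+1}(x)|\},\qquad k\in[0:p-1].
\end{equation}

\section{Statement of results}

\subsection{The Nikishin property}

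Let $\tilde\nu$ be a finite measure on $(-1)^k\R_+$. By
$\ud\tilde\nu(t^{p+1})$ we mean the rotationally invariant measure on $S_k$
whose image under $t\mapsto t^{p+1}$ is $\tilde\nu$. If $j\in[1:p]$, then
averaging over the $p+1$ rays gives
\begin{equation}\label{lift}
\int\frac{t^{1-j}\ud\tilde\nu(t^{p+1})}{x-t}
=x^{p+1-j}\int\frac{\ud\tilde\nu(s)}{x^{p+1}-s},\qquad x\notin S_k.
\end{equation}
When $t^{1-j}$ is not integrable at the origin, the right hand side defines the
left hand side. This convention is implicit in \cite[proof of Th.~8.5]{DL}.
Remark~\ref{rem:origin} shows that it is needed already in \eqref{nu}, and that
nothing is lost by it.

The following version of Nikishin's definition \cite{Nik} is that of
\cite[Def.~2.8 and Rem.~2.9]{DL}.

\begin{definition}\label{def:Nik}
The measures $\nu_1,\ldots,\nu_p$ form a \emph{Nikishin system} on
$(\Gamma_0,\ldots,\Gamma_{p-1})$ if there are discrete sets
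$\mathcal A_k\subset S_k\setminus\Gamma_k$ and measures $\nu_{l,k}$ supported on
$\Gamma_k\cup\mathcal A_k$, for $0\leq k<l\leq p$, such that:
\begin{itemize}
\item[(a)] $\nu_{l,0}=\nu_l$ for $l\in[1:p]$.
\item[(b)] Let $g_{l,k}(x)\ud x$ be the absolutely continuous part of
$\nu_{l,k}$. For all but finitely many $x\in\Gamma_k$ we have
$g_{k+1,k}(x)\neq0$ and
\[
\frac{g_{l,k}(x)}{g_{k+1,k}(x)}=\int\frac{\ud\nu_{l,k+1}(t)}{x-t},
\qquad l\in[k+2:p].
\]
\item[(c)] $\ud\nu_{l,k}(t)=t^{k+1-l}\ud\tilde\nu_{l,k}(t^{p+1})$, where
$\tilde\nu_{l,k}$ is a real measure of constant sign on $(-1)^k\R_+$.
\end{itemize}
\end{definition}

\begin{theorem}[Delvaux--L\'opez]\label{thm:main}
Let the coefficients $a_n>0$ have a period $r$ divisible by $p$, and assume
\eqref{order}. Then each $\Gamma_k$ is a compact subset of $S_k$, and the
orthogonality measures $\nu_1,\ldots,\nu_p$ form a Nikishin system on
$(\Gamma_0,\ldots,\Gamma_{p-1})$ with finite sets $\mathcal A_k$.
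\end{theorem}

Our proof also identifies the sign in (c): every $\tilde\nu_{l,k}$ is positive.

\subsection{Method and relation to earlier work}

The proof in \cite{DL} draws on Sections~3--8 of that paper. It uses
Riemann-Hilbert minors, interlacing theorems and a combinatorial expansion for
them, Widom's determinant identity, a multi-column Poincar\'e theorem, a
comparison of total masses to locate $\Gamma_k$, and expansions of minors of $F$
at infinity. We use none of these. We do keep the general plan of \cite{AKS,DL},
which is to construct the Cauchy transforms $f_{l,k}$ of the $\nu_{l,k}$ as
algebraic functions and to recover the measures from them. The use of rational
approximants, of their positivity on the opposite star and of a Nevanlinna
representation also comes from \cite{DL}.

The simplification comes from Lemmas~\ref{lem:angle} and \ref{lem:sector}. The
first is a twisted form of the familiar fact that cutting a corner of a polygon
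does not increase its total curvature; see Milnor \cite{Mil}, and
\cite{Goo,SW} for related variation diminishing properties. Applying the
Perron--Frobenius theorem to compound matrices is the method of Gantmacher and
Krein \cite{GK}. Using normal families to exclude dominant eigenvalues of equal
modulus is in the spirit of Sokal's proof of the Beraha--Kahane--Weiss theorem
\cite{Sok}. The inclusion $\Gamma_k\subset S_k$ is also related to the Harnack
property of dimer spectral curves \cite{KOS}, which we do not use.

Besides Stieltjes inversion and the maximum principle, we need four textbook
facts.
\begin{itemize}
\item \emph{Perron--Frobenius.} A nonnegative matrix $C$ with an entrywise
positive power has a simple eigenvalue exceeding all others in modulus. Its
eigenvector is positive, and the direction of $C^Nv$ tends to it for every
nonzero $v\geq0$.
\item \emph{Montel--Vitali.} If holomorphic functions on a domain take no
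negative real values, and converge to finite limits on a segment in the domain,
then they converge locally uniformly.
\item \emph{Vesentini.} The spectral radius of a holomorphic matrix function
$B$ is subharmonic. (It is the decreasing limit of $\|B^{2^j}\|^{1/2^j}$; see
\cite[Sec.~6.4]{Ran}.)
\item \emph{Nevanlinna.} If $h$ is holomorphic with $\Im h\leq0$ in the upper
half plane and $h(u)=O(1/u)$ at infinity, then $h(u)=\int(u-s)^{-1}\ud\sigma(s)$
for a finite positive measure $\sigma$ on $\R$; see \cite[Ch.~3]{Akh}.
\end{itemize}

\subsection{Outline of the paper}

Section~\ref{sec:mono} defines the functions $f_{l,k}$ and describes them near
infinity. Section~\ref{sec:angle} shows that $\Gamma_k\subset S_k$ and confines
the values of $f_{l,k}$ to a sector. Section~\ref{sec:Nik} deduces
Theorem~\ref{thm:main}. The other results of \cite{DL}, such as those on
asymptotically periodic coefficients, are not considered here.

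\section{The monodromy matrix}\label{sec:mono}

We work with the transpose of \eqref{rec},
\begin{equation}\label{dual}
y_n=xy_{n+1}-a_ny_{n+p+1},\qquad n\geq0.
\end{equation}
It says that $(y_n,\ldots,y_{n+p})=T_n(y_{n+1},\ldots,y_{n+p+1})$, where
\[
T_n(v_0,\ldots,v_p)=(xv_0-a_nv_p,\,v_0,\ldots,v_{p-1}),\qquad\det T_n=\pm a_n.
\]
Put $M=M(x)=T_0T_1\cdots T_{r-1}$. Thus $M^{-1}$ sends $(y_0,\ldots,y_p)$ to
$(y_r,\ldots,y_{r+p})$.

\begin{lemma}\label{lem:infty}
The eigenvalues of $M(x)^{-1}$ are $z_0(x),\ldots,z_p(x)$, and
\begin{equation}\label{limit}
\lim_{x\to\infty}x^{-r/p}M(x)^{-1}=\diag(0,\alpha_0^{-1},\ldots,\alpha_{p-1}^{-1}).
\end{equation}
Each $\Gamma_k$ is compact.
\end{lemma}

\begin{proof}
By \eqref{dual}, $y_{n+p+j}=(xy_{n+j}-y_{n+j-1})/a_{n+j-1}$ for $j\in[1:p]$. So
the map that sends $(y_n,\ldots,y_{n+p})$ to $(y_{n+p},\ldots,y_{n+2p})$ equals
$x\diag(0,a_n^{-1},\ldots,a_{n+p-1}^{-1})$ plus a constant matrix. Composing
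these maps for $n=0,p,\ldots,r-p$ gives \eqref{limit}. By \eqref{order} the
diagonal entries in \eqref{limit} increase strictly. Hence the eigenvalues of
$M^{-1}$ have distinct moduli for large $|x|$.

The equation $(y_1,\ldots,y_r)F(z,x)=0$ says that the extension of $y$ by
$y_{n+r}=zy_n$ solves \eqref{dual}. Therefore $z\det F(z,x)$ and
$\det(z-M^{-1})$ have the same zeros in $z$. Both have degree $p+1$ and a
constant leading coefficient, so they agree up to a constant factor for large
$|x|$, and then for all $x$. It follows that $\Gamma_k$ is bounded.
\end{proof}

Let $e_0,\ldots,e_p$ be the standard basis of $\C^{p+1}$. We call a subspace of
dimension $k+1$ \emph{regular} if its vectors are determined by their first
$k+1$ entries. It then has a unique basis
\begin{equation}\label{basis}
b_i=e_i+\sum_{l=k+1}^pG_{l,i}\,e_l,\qquad i\in[0:k],
\end{equation}
and we call the numbers $G_{l,i}$ its \emph{coordinates}.

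For $x\notin\Gamma_k$, let $V_k(x)$ be the spectral subspace of $M(x)^{-1}$
belonging to $z_0,\ldots,z_k$. As the range of a Riesz projection, it is
holomorphic in $x$. When it is regular, we denote its last basis vector $b_k$ by
\begin{equation}\label{phi}
\phi_k(x)=\bigl(0,\ldots,0,1,f_{k+1,k}(x),\ldots,f_{p,k}(x)\bigr).
\end{equation}
We also set $V_{-1}=\{0\}$, $V_p=\C^{p+1}$ and $\phi_p=e_p$. By \eqref{limit},
$V_k(x)$ tends to $\spn(e_0,\ldots,e_k)$ as $x\to\infty$. Hence
\begin{equation}\label{decay}
f_{l,k}\text{ is holomorphic near $\infty$ and }f_{l,k}(\infty)=0,
\qquad 0\leq k<l\leq p.
\end{equation}

\begin{lemma}\label{lem:zero}
For $l\in[1:p]$ and large $|x|$ we have $Q_{n,l}(x)/Q_n(x)\to f_{l,0}(x)$ as
$n\to\infty$.
\end{lemma}

\begin{proof}
Let $|x|>\|H\|$, let $(y_1,y_2,\ldots)$ be the top row of $(x-H)^{-1}$, and put
$y_0=1$. By Cramer's rule, $Q_{n,l}/Q_n$ is the $(0,l-1)$ entry of
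$(x-H_n)^{-1}$. The Neumann series shows that this entry tends to $y_l$. The
sequence $y$ is a bounded solution of \eqref{dual}. For large $|x|$ we have
$|z_1|>1$ by \eqref{limit}, so $(y_0,\ldots,y_p)$ lies in $V_0$ and equals
$\phi_0$.
\end{proof}

\section{Angular variation and the star-like structure of $\Gamma_k$}
\label{sec:angle}

Fix $k\in[0:p-1]$. For $x\neq0$ put
\[
w=-x^{-p-1},\qquad u=(-1)^k/w=(-1)^{k+1}x^{p+1},\qquad D=\diag(1,x,\ldots,x^p).
\]
Then $x\notin S_k$ if and only if $u\in\Omega:=\C\setminus(-\infty,0]$. The
matrices $\wt T_n=x^{-1}DT_nD^{-1}$ and
$\wt M=\wt T_0\cdots\wt T_{r-1}=x^{-r}DMD^{-1}$ depend only on $u$, because
\begin{equation}\label{Ttilde}
\wt T_n(v_0,\ldots,v_p)=(v_0+a_nwv_p,\,v_0,\ldots,v_{p-1}).
\end{equation}
Throughout this section $I$ and $J$ denote subsets of $[0:p]$ with $k+1$
elements, and $E_I=\spn(e_i\mid i\in I)$.

\subsection{Angular variation}

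For nonzero $a,b\in\C$, let $\angle(a,b)=|\arg(b/a)|\in[0,\pi]$. If $v$ is a
finite list of complex numbers whose nonzero entries are $c_0,\ldots,c_m$, in
this order, we define
\[
L(v)=\angle(c_0,c_1)+\cdots+\angle(c_{m-1},c_m)+\angle(wc_m,c_0).
\]
For a list of zeros we put $L(v)=0$. By the triangle inequality, deleting an
entry does not increase $L$.

\begin{lemma}\label{lem:angle}
$L(\wt T_nv)\leq L(v)$ for all $v\in\C^{p+1}$.
\end{lemma}

\begin{proof}
Replacing $v$ by $(wv_p,v_0,\ldots,v_{p-1})$ only permutes the terms of $L$.
Now insert $v_0+a_nwv_p$ between the first two entries. This does not change
$L$, since the new entry is a positive combination of its two neighbors.
Deleting the first entry leaves $\wt T_nv$.
\end{proof}

For $u\in\Omega$, let $K(u)=\R_++u\R_+$ be the closed sector spanned by $1$ and
$u$. It contains no negative real number.

\begin{lemma}\label{lem:sector}
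Let $u\in\Omega$ and $N\geq0$. If $\wt M^NE_I$ is regular, then its coordinates
satisfy $(-1)^{k-i}G_{l,i}\in K(u)$.
\end{lemma}

\begin{proof}
We first show that every $v\in E_I$ satisfies
\begin{equation}\label{bound}
L(v)\leq k\pi+\angle(1,u).
\end{equation}
This is clear if $v$ has at most $k$ nonzero entries. Otherwise it has exactly
$k+1$, say $c_0,\ldots,c_k$. The numbers
$-c_1/c_0,\ldots,-c_k/c_{k-1},-c_0/(wc_k)$ have product $-u$, and the absolute
values of their arguments add up to $(k+1)\pi-L(v)$. This sum is therefore at
least $\angle(1,-u)=\pi-\angle(1,u)$, which is \eqref{bound}.

By Lemma~\ref{lem:angle}, \eqref{bound} also holds on $\wt M^NE_I$. Take $v$ in
this subspace with $v_i=(-1)^{k-i}t_i$ for $i\in[0:k]$, where all $t_i>0$.
Suppose that $l>k$ and $v_l\neq0$. Deleting all entries except
$v_0,\ldots,v_k,v_l$ gives
\[
L(v)\geq k\pi+\angle(1,v_l)+\angle(wv_l,(-1)^k)
=k\pi+\angle(1,v_l)+\angle(v_l,u).
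\]
Thus $\angle(1,v_l)+\angle(v_l,u)\leq\angle(1,u)<\pi$, which forces
$v_l\in K(u)$. The same conclusion is trivial if $v_l=0$. Since
$v_l=\sum_it_i(-1)^{k-i}G_{l,i}$, it remains to let $(t_0,\ldots,t_k)$ tend to
a standard basis vector.
\end{proof}

\subsection{Passage to the limit}

Let $C(u)=\bigwedge^{k+1}\wt M$ be the compound matrix, written in the basis
$e_I=e_{i_0}\wedge\cdots\wedge e_{i_k}$, where $I=\{i_0<\cdots<i_k\}$.

\begin{lemma}\label{lem:PF}
For $u>0$ the matrix $C(u)$ is nonnegative and has an entrywise positive power.
\end{lemma}

\begin{proof}
By \eqref{Ttilde}, $\wt T_n$ sends $e_0$ to $e_0+e_1$, $e_j$ to $e_{j+1}$ for
$0<j<p$, and $e_p$ to $a_nwe_0$. Moving this last $e_0$ to the front of a wedge
product turns its coefficient into $(-1)^ka_nw=a_n/u>0$. So
$\bigwedge^{k+1}\wt T_n$ is nonnegative, and the position of its positive
entries does not depend on $n$. To describe them, view $I$ as $k+1$ particles
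on a cycle with $p+1$ sites. In one step all particles advance by one site,
except that a particle at $0$ may wait if site $p$ is empty.

In $p+1$ steps we can return to the same configuration. By letting one particle
wait once, we can instead move any chosen particle back by one site, provided
that site is empty. Such moves lead from any $I$ to $[0:k]$, from there to
$[p-k:p]$ (as $k<p$), and from there to any $J$. So for all large $N$, every $J$
can be reached from every $I$ in exactly $(p+1)N$ steps. Take $N$ divisible
by $r$.
\end{proof}

\begin{proposition}\label{prop:star}
We have $\Gamma_k\subset S_k$. For $x\notin S_k$ the subspace $V_k(x)$ is
regular, and
\[
x^{l-k}f_{l,k}(x)=G_{l,k}(u)\in K(u),\qquad l\in[k+1:p],
\]
where $G_{l,k}$ is holomorphic in $\Omega$ and not identically zero.
\end{proposition}

\begin{proof}
\emph{Step 1: convergence.} Fix $I$, and let $c_N(u)$ be the coefficient of
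$e_{[0:k]}$ in $C(u)^Ne_I$. The subspace $\wt M^NE_I$ is regular exactly when
$c_N(u)\neq0$. In that case, with its basis \eqref{basis},
\begin{equation}\label{pluecker}
C(u)^Ne_I/c_N(u)=b_0\wedge\cdots\wedge b_k.
\end{equation}
The components of this vector are polynomials in the coordinates of the
subspace, and up to sign they include the coordinates themselves.

By Lemma~\ref{lem:PF}, $c_N\not\equiv0$ for large $N$, so the coordinates are
rational functions of $u$. By Lemma~\ref{lem:sector} each of them omits a half
line on $\Omega\setminus\{c_N=0\}$, so none has a pole in $\Omega$. Since
$C(u)^Ne_I\neq0$, it follows from \eqref{pluecker} that $c_N$ has no zero in
$\Omega$.

For $u>0$ the vectors \eqref{pluecker} converge to the normalized Perron vector
of $C(u)$. By Montel--Vitali, applied to the coordinates with the signs
$(-1)^{k-i}$, they converge throughout $\Omega$. The limit $\xi(u)$ is
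holomorphic, and by the identity theorem it does not depend on $I$. It
represents a regular subspace with coordinates $G_{l,k}(u)\in K(u)$. These are
nonzero for $u>0$, because the Perron vector is positive.

\emph{Step 2: the limit is dominant.} Let $\Lambda(u)$ be the coefficient of
$e_{[0:k]}$ in $C(u)\xi(u)$. Applying $C$ to \eqref{pluecker} and letting
$N\to\infty$, we get $c_{N+1}/c_N\to\Lambda$ and $C\xi=\Lambda\xi$. Hence
$\|C^Ne_I\|^{1/N}\to|\Lambda|$. This holds for every basis vector $e_I$, so
$|\Lambda|>0$ is the spectral radius of $C$.

The eigenvalues of $C$ are the numbers $x^{-r(k+1)}\prod_{j\in J}z_j^{-1}$.
Therefore the map $B(u)$ induced by $C/\Lambda$ on the quotient by $\C\xi(u)$
has spectral radius $|z_k/z_{k+1}|\leq1$. In the basis given by the $e_J$ with
$J\neq[0:k]$, the matrix of $B(u)$ is holomorphic. Its spectral radius is thus
subharmonic in $\Omega$, and it is less than $1$ for $u>0$ by Perron--Frobenius.
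By the maximum principle it is less than $1$ in all of $\Omega$. This proves
$\Gamma_k\subset S_k$.

It also shows that $\Lambda$ is simple and strictly dominant. Its eigenvector
$\xi(u)$ therefore represents $DV_k(x)$. So $V_k(x)$ is regular, and comparing
$b_k$ with $x^{-k}D\phi_k$ gives $G_{l,k}=x^{l-k}f_{l,k}$.
\end{proof}

\section{Nikishin system}\label{sec:Nik}

\subsection{Proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:infty} and Proposition~\ref{prop:star} show that $\Gamma_k$ is a
compact subset of $S_k$. We now verify Definition~\ref{def:Nik}.

\smallskip\emph{Step 1: the measures.} Let $0\leq k<l\leq p$ and
$h(u)=G_{l,k}(u)/u$. By Proposition~\ref{prop:star}, $h(u)\in\R_++u^{-1}\R_+$.
So $\Im h\leq0$ in the upper half plane and $\Im h\geq0$ in the lower one.
Moreover $h(u)=\pm x^{l-k-p-1}f_{l,k}(x)$, so by \eqref{decay} $h$ extends
holomorphically to a neighborhood of $\infty$ and vanishes at $\infty$. By
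Nevanlinna's theorem and Stieltjes inversion, $h$ is the Cauchy transform of a
nonzero finite positive measure with compact support in $(-\infty,0]$. Let
$\tilde\nu_{l,k}$ be its image under $s\mapsto(-1)^{k+1}s$, and define
$\nu_{l,k}$ by (c). Then by \eqref{lift},
\begin{equation}\label{cauchy}
f_{l,k}(x)=x^{p+1+k-l}\int\frac{\ud\tilde\nu_{l,k}(s)}{x^{p+1}-s}
=\int\frac{\ud\nu_{l,k}(t)}{x-t},\qquad x\notin S_k.
\end{equation}
For $k=0$, comparison with \eqref{nu} and Lemma~\ref{lem:zero} gives (a).

\smallskip\emph{Step 2: the supports.} In each of the $2p+2$ sectors of
$\C\setminus(S_0\cup S_1)$, the $z_j$ have distinct moduli and are holomorphic
algebraic functions. There $\phi_k$ is the unique vector of the form \eqref{phi}
annihilated by $\prod_{j\leq k}(M^{-1}-z_j)$. By Cramer's rule the $f_{l,k}$ are
algebraic too. Let $\mathcal E$ be the finite set consisting of the poles and
branch points of all these algebraic functions, the points where two roots
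$z_j$ coincide, and the origin.

Let $x_0\in S_k\setminus\mathcal E$, and let $U$ be a small disk centered at
$x_0$. Orient the diameter $U\cap S_k$. The functions $z_j$ and $f_{l,k}$
continue holomorphically to $U$ from the left and from the right half disk. We
mark these continuations by $+$ and $-$, respectively. Stieltjes inversion in
\eqref{cauchy} shows that $\nu_{l,k}$ is absolutely continuous on $U\cap S_k$,
with density
\begin{equation}\label{density}
g_{l,k}=\frac{f_{l,k,-}-f_{l,k,+}}{2\pi\ir}.
\end{equation}
If $x_0\notin\Gamma_k$, then $V_k$ is holomorphic in $U$, so $f_{l,k}$ is
meromorphic in $U$ and \eqref{density} vanishes. Hence $\nu_{l,k}$ is supported
on $\Gamma_k\cup\mathcal A_k$, with the finite set
$\mathcal A_k=(\mathcal E\cap S_k)\setminus\Gamma_k$.

\smallskip\emph{Step 3: the densities.} Now let
$x_0\in\Gamma_k\setminus\mathcal E$. The disk $U$ misses $S_{k\pm1}$, so
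$V_{k-1}$ and $V_{k+1}$ are holomorphic and regular in $U$. Both $\phi_{k,+}$
and $\phi_{k,-}$ lie in $V_{k+1}$, and they have the same first $k+1$ entries.
Their difference is therefore a multiple of $\phi_{k+1}$:
\begin{equation}\label{jump}
\phi_{k,-}-\phi_{k,+}=2\pi\ir\,g_{k+1,k}\,\phi_{k+1}.
\end{equation}
Entry $l\geq k+2$ of this identity reads $g_{l,k}=g_{k+1,k}f_{l,k+1}$. By
\eqref{cauchy} this is (b), provided that $g_{k+1,k}(x_0)\neq0$.

Suppose that $g_{k+1,k}(x_0)=0$. Then $\phi_{k,+}(x_0)=\phi_{k,-}(x_0)$ by
\eqref{jump}. This vector does not lie in the regular subspace $V_{k-1}(x_0)$,
whereas $(M^{-1}-z_{k,\pm})\phi_{k,\pm}\in V_{k-1}$. Hence
$z_{k,+}(x_0)=z_{k,-}(x_0)$. Since $x_0$ lies in neither of the neighboring
sets $\Gamma_{k\pm1}$, exactly two roots have modulus $|z_k(x_0)|$. So also
$z_{k+1,+}(x_0)=z_{k+1,-}(x_0)$. The roots are simple, and thus both equalities
persist in $U$. Then $z_k/z_{k+1}$ extends holomorphically to $U$, with modulus
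less than $1$ off $S_k$ and equal to $1$ at $x_0$. This contradicts the maximum
principle, and the theorem is proved.\qed

\subsection{Behavior at the origin}

\begin{remark}\label{rem:origin}
The convention \eqref{lift} cannot be dropped from the theorem. Take $p=2$,
$r=6$ and $(a_0,\ldots,a_5)=(1,1,2,1,1,1)$, so that \eqref{order} holds. Then
$M(0)^{-1}=\diag(1,1,\frac12)$. Thus $0\notin\Gamma_0$ and $V_0(0)=\C e_2$, and
$f_{2,0}$ has a pole at the origin. By \eqref{cauchy} it is a double pole. But
the Cauchy transform of a finite measure on $S_0$ is $O(1/|x|)$ on the negative
axis. So the orthogonality measure $\nu_2$ is itself not a finite measure: it
contains a multiple of $\delta_0'$.

On the other hand, whenever Definition~\ref{def:Nik} can be satisfied by finite
complex measures, these are the measures constructed above. Indeed, let
$f_{l,k}$ be the Cauchy transform of a finite measure $\mu$ on $S_k$. By
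Stieltjes inversion, $\mu=\nu_{l,k}$ away from the origin. Subtracting this part
from \eqref{cauchy} leaves $\mu(\{0\})x^{-1}=\tilde\nu_{l,k}(\{0\})x^{k-l}$.
Hence $t^{k+1-l}$ is integrable in (c) and $\mu=\nu_{l,k}$. (For this criterion
see also Ma\~nas \cite{Man}.) Now (a) and (b) determine the Cauchy transforms
level by level, because $\Gamma_k$ contains a segment on every ray of $S_k$. To
see this, note that $\Gamma_k$ is rotationally invariant by \eqref{Ttilde}, and
that $\Gamma_k\setminus\mathcal E$ is open in $S_k$ by Steps~2 and~3. Finally,
$\Gamma_k$ is infinite by Liouville's theorem: the product $z_0\cdots z_k$ is
holomorphic, bounded and nonzero off $\Gamma_k$, and it tends to $0$ at
infinity because $\det M$ is constant and $z_{k+1},\ldots,z_p\to\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Akh} N.I. Akhiezer, \emph{The Classical Moment Problem and Some Related
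Questions in Analysis}, Oliver and Boyd, Edinburgh, 1965.

\bibitem{AKS} A.I. Aptekarev, V.A. Kalyagin and E.B. Saff, Higher-order
three-term recurrences and asymptotics of multiple orthogonal polynomials,
\emph{Constr. Approx.} 30 (2009), 175--223.

\bibitem{AKVI} A.I. Aptekarev, V.A. Kalyagin and J. Van Iseghem, The genetic
sums' representation for the moments of a system of Stieltjes functions and its
application, \emph{Constr. Approx.} 16 (2000), 487--524.

\bibitem{BGL} D. Barrios Rolan\'ia, J.S. Geronimo and G. L\'opez Lagomasino,
High-order recurrence relations, Hermite-Pad\'e approximation and Nikishin
systems, \emph{Sb. Math.} 209 (2018), no.~3; arXiv:1604.07772.

\bibitem{CY} K. Castillo and S. Yakubovich, Elementary ratio and zero limits for
varying recurrences, arXiv:2610.19930.

\bibitem{DL} S. Delvaux and A. L\'opez, High-order three-term recursions,
Riemann-Hilbert minors and Nikishin systems on star-like sets, \emph{Constr.
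Approx.} 37 (2013), 383--453; arXiv:1202.4000.

\bibitem{DLL} S. Delvaux, A. L\'opez and G. L\'opez Lagomasino, A family of
Nikishin systems with periodic recurrence coefficients, \emph{Sb. Math.} 204
(2013), no.~1; arXiv:1110.3032.

\bibitem{GK} F.R. Gantmacher and M.G. Krein, \emph{Oscillation Matrices and
Kernels and Small Vibrations of Mechanical Systems}, revised ed., AMS Chelsea,
Providence, 2002.

\bibitem{Goo} T.N.T. Goodman, Total positivity and the shape of curves, in
\emph{Total Positivity and Its Applications} (M. Gasca and C.A. Micchelli,
eds.), Kluwer, Dordrecht, 1996.

\bibitem{KOS} R. Kenyon, A. Okounkov and S. Sheffield, Dimers and amoebae,
\emph{Ann. of Math.} 163 (2006), 1019--1056.

\bibitem{LL} A. L\'opez-Garc\'ia and G. L\'opez Lagomasino, Nikishin systems on
star-like sets: ratio asymptotics of the associated multiple orthogonal
polynomials, \emph{J. Approx. Theory} 225 (2018), 1--40.

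\bibitem{LM} A. L\'opez-Garc\'ia and E. Mi\~na-D\'iaz, Nikishin systems on
star-like sets: algebraic properties and weak asymptotics of the associated
multiple orthogonal polynomials, \emph{Sb. Math.} 209 (2018); arXiv:1606.08047.

\bibitem{Man} M. Ma\~nas, Positive bidiagonal factorizations: combinatorial
structure, spectral theory, and matrix continued fractions, arXiv:2609.26066.

\bibitem{Mil} J.W. Milnor, On the total curvature of knots, \emph{Ann. of Math.}
52 (1950), 248--257.

\bibitem{Nik} E.M. Nikishin, On simultaneous Pad\'e approximants, \emph{Math.
USSR Sb.} 41 (1982), 409--425.

\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane},
Cambridge University Press, Cambridge, 1995.

\bibitem{SW} I.J. Schoenberg and A. Whitney, A theorem on polygons in $n$
dimensions with applications to variation-diminishing and cyclic
variation-diminishing linear transformations, \emph{Compositio Math.} 9 (1951),
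141--160.

\bibitem{Sok} A.D. Sokal, Chromatic roots are dense in the whole complex plane,
\emph{Combin. Probab. Comput.} 13 (2004), 221--261.

\end{thebibliography}

\end{document}
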